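\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bdy}{{\partial\Omega}}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{T_\varepsilon}
\newcommand{\ub}{\bar u}
\newcommand{\E}{{\mathcal E}}

\begin{document}

\title[Lifespan of quasilinear waves in waveguides]
{Global existence and sharp lifespan bounds for quasilinear wave equations
in waveguides with Neumann boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study small solutions of quasilinear wave equations with quadratic
nonlinearities in waveguides $\R^3\times\Omega$ with Neumann boundary
conditions. The compact base $\Omega$ has any dimension. The nonlinearity may
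involve derivatives in all directions, and its coefficients may vary over
$\Omega$. We show that solutions are global when the null condition holds on
average over $\Omega$. Without this condition they are almost global,
$\liminf\e\log\T$ is at least the John--H\"ormander constant of the averaged
problem, and data of mean zero have lifespan at least $\exp(\kappa/\e^2)$. The
last two bounds are shown to be sharp for a class of equations that includes
$\Box u=(\partial_tu)^2$.
\end{abstract}
\maketitle

\section{Introduction}

This paper shows that the lifespan of small quasilinear waves in a Neumann
waveguide is governed by the averages of the equation and of the data over the
compact base. Metcalfe and Stewart \cite{MS} proved almost global existence when
the nonlinearity contains no derivatives along the base, or when the base is an
interval. We remove these restrictions, identify the constant in the exponent
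of the lifespan, and give a condition under which the solution is global.

We begin by setting up the problem. Let $\Omega\subset\R^d$, $d\ge1$, be a
bounded connected domain with smooth boundary and outer normal $\nu$. We also
allow $\Omega$ to be a compact connected Riemannian manifold, with or without
boundary. In that case $\partial_y$ is the covariant derivative, the coefficients
below are tensors, and conditions on an empty boundary are void. The measure
$dy$ is normalized to have mass one, and
$$\bar w=\int_\Omega w\,dy .$$
With $\Box_0=\partial_t^2-\Delta_{\R^3}$, $\Box=\Box_0-\Delta_\Omega$ and
$\partial=\partial_{t,x,y}=(\partial_0,\dots,\partial_{3+d})$, we consider
\begin{equation}\label{main}
\begin{cases}
\Box u=Q(y,\partial u,\partial^2u),\quad (t,x,y)\in\R_+\times\R^3\times\Omega,\\
\partial_\nu u|_{y\in\bdy}=0,\\
u(0,x,y)=f(x,y),\quad \partial_tu(0,x,y)=g(x,y),
\end{cases}
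\end{equation}
where
\begin{equation}\label{Q}
Q=\sum_{j,k=0}^{3+d}\gamma^{jk}(y,\partial u)\,\partial_j\partial_ku+R(y,\partial u).
\end{equation}
The real functions $\gamma^{jk}=\gamma^{kj}$ and $R$ are smooth up to $\bdy$, and
$$\gamma^{jk}(y,\xi)=\sum_l\gamma^{jk}_l(y)\xi_l+O(|\xi|^2),\qquad
R(y,\xi)=\sum_{j,k}R^{jk}(y)\xi_j\xi_k+O(|\xi|^3).$$
We always assume the nonlinear Neumann condition of \cite{MSS,MS}, which makes
the energy flux through the boundary vanish:
\begin{equation}\label{Neumann}
\sum_{j,k}\gamma^{jk}(y,\xi)\eta_j\theta_k=0\quad\text{if } y\in\bdy,\quad
\theta=(0,0,0,0,\nu(y)),\quad \xi\cdot\theta=\eta\cdot\theta=0 .
\end{equation}
It places no restriction on $R$. It permits, for instance, the terms
$\nabla_yu\cdot\nabla_y\partial_tu$, $\partial_lu\,\Delta_\Omega u$ and
$\partial_lu\,\partial_j\partial_ku$ with $j,k\le3$ and $l$ arbitrary.

Fix $B\ge3$ and put $N=2d+60$. We call $(f,g)$ \emph{admissible of size $\e$} if
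the following hold. First, $f$ and $g$ are smooth up to the boundary and vanish
for $|x|\ge B$. Second, they satisfy the compatibility conditions to infinite
order, meaning that each $\partial_t^ku(0,\cdot)$, computed formally from the
equation, obeys the boundary condition. Third,
\begin{equation}\label{small}
\|f\|_{H^{N+1}(\R^3\times\Omega)}+\|g\|_{H^N(\R^3\times\Omega)}\le\e .
\end{equation}
By a solution we mean a smooth solution which, in accordance with finite
propagation speed, vanishes for $|x|\ge t+B$. Its maximal time of existence is
denoted by $\T$. We set
$$\bar\e=\|\bar f\|_{H^{N+1}(\R^3)}+\|\bar g\|_{H^N(\R^3)}\le\e .$$

Our first result is almost global existence for every such problem.

\begin{theorem}\label{thm1}
There are $\kappa,\e_0>0$, depending only on $\Omega$, $Q$ and $B$, such that for
admissible data of size $\e<\e_0$,
\begin{equation}\label{life1}
\T\ge\exp\Bigl(\frac{\kappa}{\bar\e+\e^2}\Bigr).
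\end{equation}
\end{theorem}

Since $\bar\e+\e^2\le2\e$, this contains both theorems of \cite{MS}. For data of
mean zero it gives the much longer lifespan $\exp(\kappa/\e^2)$.

For $\omega\in S^2$ let $\hat\omega=(1,-\omega)$, and define the averaged symbols
\begin{equation}\label{ab}
a(\omega)=\sum_{j,k,l=0}^3\bar\gamma^{jk}_l\,\hat\omega_j\hat\omega_k\hat\omega_l,
\qquad
b(\omega)=\sum_{j,k=0}^3\bar R^{jk}\,\hat\omega_j\hat\omega_k .
\end{equation}

\begin{theorem}\label{thm2}
Suppose that $a\equiv b\equiv0$. Then there are $C,\e_0>0$ such that
$\T=\infty$ for all admissible data of size $\e<\e_0$, and
$$|\partial u|\le C\e(1+t)^{-1},\qquad |\partial_yu|\le C\e(1+t)^{-4/3}.$$
\end{theorem}

The hypothesis does not involve the terms that contain a $y$ derivative, and the
other terms need only satisfy the null condition on average. For example,
$\Box u=\varphi(y)(\partial_tu)^2$ has global small solutions whenever
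$\bar\varphi=0$, in contrast with John's blow-up theorem \cite{J81} for
$\varphi\equiv1$.

When $a$ or $b$ is nonzero we can be precise about the constant in the exponent.
For $f_0,g_0\in C_0^\infty(\R^3)$, the Friedlander radiation field is
$$F(p,\omega)=\frac1{4\pi}\Bigl(\int_{x\cdot\omega=-p}g_0\,dS
+\partial_p\int_{x\cdot\omega=-p}f_0\,dS\Bigr).$$
Define $\tau_*\in(0,\infty]$ by
\begin{equation}\label{taustar}
\frac1{\tau_*}=\frac12\max_{p\in\R,\ \omega\in S^2}
\bigl(a(\omega)\partial_p^2F(p,\omega)+b(\omega)\partial_pF(p,\omega)\bigr).
\end{equation}

\begin{theorem}\label{thm3}
Let $(f_\e,g_\e)$ be admissible of size $\e$, and suppose that
$\e^{-1}(\bar f_\e,\bar g_\e)\to(f_0,g_0)$ in $L^2(\R^3)$ as $\e\to0$, where
$f_0,g_0\in C_0^\infty(\R^3)$. Then
\begin{equation}\label{life2}
\liminf_{\e\to0}\e\log\T\ge\tau_* .
\end{equation}
\end{theorem}

The basic example is $(f_\e,g_\e)=\e(f,g)$, where $(f,g)$ has norm at most one and
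vanishes near $\bdy$. We allow more general families because the compatibility
conditions are nonlinear. Note that $\tau_*$ does not see the parts of the data
that are orthogonal to the constants, although these may be as large as the
averages.

Neither \eqref{life2} nor the power $\e^2$ in \eqref{life1} can be improved.

\begin{theorem}\label{thm4}
Suppose that $\gamma^{jk}\equiv0$ and that $R(y,\xi)\ge c\,\xi_0^2$ for all $y$ and
$\xi$, where $c>0$. Let $(f_\e,g_\e)$ be admissible of size $\e$.
\begin{enumerate}
\item[(i)] Under the hypotheses of Theorem \ref{thm3},
$\lim_{\e\to0}\e\log\T=\tau_*$.
\item[(ii)] If $\bar f_\e=\bar g_\e=0$ and $\e^{-1}(f_\e,g_\e)$ has a nonzero limit
in $H^1\times L^2$, then there are $\kappa,C>0$ with
$\kappa\le\e^2\log\T\le C$ for small $\e$.
\end{enumerate}
\end{theorem}

The constant $\tau_*$ is also optimal for quasilinear equations. If $R=0$ and
neither the coefficients nor the data depend on $y$, then \eqref{main} is an
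equation on Minkowski space, and equality in \eqref{life2} holds for generic data
by Alinhac's theorem \cite{Al}. We do not prove a matching upper bound for
quasilinear equations whose data depend on $y$.

Nonlinear waves in waveguides were studied by Lesky and Racke \cite{LR} and by
Metcalfe, Sogge, and Stewart \cite{MSS} before \cite{MS}. Later work has mostly
concerned bases without boundary. On $\R^3\times S^1$, Huneau and Stingo
\cite{HS} proved global existence for a quasilinear model system, and Huneau,
Stingo, and Wyatt \cite{HSW} treated the Einstein equations. Other closed bases
appear in the work of Ettinger \cite{Et} on a particular semilinear system, and in
that of Andersson, Blue, Wyatt, and Yau \cite{ABWY}, who need at least nine
noncompact space dimensions.

The result closest to ours is due to Hou, Tao, and Yin \cite{HTY}. For
$\Omega=S^1$ and constant coefficients they obtain the lifespan
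$\exp(\kappa/\e)$, and global existence under a partial null condition, which in
that setting is the hypothesis of Theorem \ref{thm2}. They also allow fully
nonlinear equations and data without compact support, which we do not consider.
Theorems \ref{thm1} and \ref{thm2} hold for arbitrary bases, with boundary, and
for variable coefficients. To our knowledge, the bound \eqref{life1}, the
sufficiency of the null condition on average, and Theorems \ref{thm3} and
\ref{thm4} are new even for the circle and the interval. On Minkowski space,
Theorem \ref{thm2} corresponds to the theorem of Christodoulou \cite{Ch} and
Klainerman \cite{K86}, and Theorem \ref{thm3} to that of John \cite{J87} and
H\"ormander \cite{H87}. For finite systems of wave and Klein--Gordon equations,
global existence with a null condition only on the wave--wave terms in the wave
equations was proved by Katayama \cite{Ka}; see also \cite{LM}.

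As in \cite{MS,HS,HTY}, we split $u=\ub+v$. The average $\ub$ is handled by
estimates of Klainerman--Sideris type \cite{KS}, in the form without the scaling
field found in \cite{MS}. The remainder $v$ carries all $y$ derivatives of $u$.
For it we use Klainerman's reduction of the Klein--Gordon equation to an equation
along rays \cite{K85}, here with values in $L^2(\Omega)$, so that no eigenfunction
expansion is needed. Alternating the two estimates shows that $v$ decays almost
like $t^{-7/5}$ or faster, whether or not a null condition holds. Thus $\ub$ solves
the averaged equation up to an integrable error, and the lifespan can be read off
near the light cone.

The linear estimates for $\ub$ and $v$ are proved in Sections \ref{s2} and
\ref{s3}. Section \ref{s4} contains the energy estimate and the pointwise bounds
that follow from it. The four theorems are then proved, in order, in Sections
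\ref{s5}--\ref{s8}.

\section{Decay estimates for wave equations in $\R_+\times\R^3$}\label{s2}

From now on we translate time so that the data are given at $t_0=B+1\ge4$. Put
$$r=|x|,\qquad\omega=x/r,\qquad p=t-r .$$
All functions to be estimated are smooth for $t_0\le t\le T$ and vanish for
$p\le1$. We may therefore always assume that $1\le p\le t$.

Let $\Gamma$ denote the family of vector fields
$$\partial_t,\quad\partial_i,\quad L_i=t\partial_i+x_i\partial_t,\quad
Z_{ij}=x_i\partial_j-x_j\partial_i,\qquad 1\le i,j\le3 .$$
They commute with $\Box_0$, $\Box$, $\partial_y$, $\partial_\nu$ and averaging over
$\Omega$, and each $[\Gamma,\partial]$ is a constant combination of the
$\partial_{t,x}$. We define the following function of $(t,x)$:
$$|w|_k=\sum_{|\alpha|+j\le k}\|\Gamma^\alpha w(t,x,\cdot)\|_{H^j(\Omega)} .$$
If $w$ does not depend on $y$, it is comparable to
$\sum_{|\alpha|\le k}|\Gamma^\alpha w|$. The norms $\|\cdot\|_2$ and
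$\|\cdot\|_\infty$ are taken over $x\in\R^3$ at a fixed time. Sobolev's lemma
gives
\begin{equation}\label{sob}
\|\,|w|_k\|_\infty\lesssim\|\,|w|_{k+2}\|_2 .
\end{equation}
Implicit constants may depend on $\Omega$, $Q$, $B$ and the indices.

In the rest of this section $w=w(t,x)$, and for $k\ge1$ we set
$$Y_k[w]=|\partial w|_k+t\,|\Box_0w|_{k-1}.$$
The first lemma is a known variant of the estimates in \cite{KS}; see
\cite{MS,LM}.

\begin{lemma}\label{hessian}
For $k\ge1$ we have $p\,|\partial^2w|_{k-1}\lesssim Y_k[w]$.
\end{lemma}

\begin{proof}
After commuting, it is enough to take $k=1$. Since
$\partial_i=t^{-1}(L_i-x_i\partial_t)$ and $r\le t$,
$$\partial_i\partial_tw=-\frac{x_i}t\partial_t^2w+O(t^{-1}|\partial w|_1),\qquad
\partial_i\partial_jw=\frac{x_ix_j}{t^2}\partial_t^2w+O(t^{-1}|\partial w|_1).$$
Hence $\Box_0w=(1-r^2/t^2)\partial_t^2w+O(t^{-1}|\partial w|_1)$. As
$1-r^2/t^2\ge p/t$, this bounds $p|\partial_t^2w|$. The displayed formulas then
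bound the other second derivatives.
\end{proof}

\begin{proposition}\label{wave}
Let $k\ge1$ and $0\le\sigma\le1$. If at some time $t$
$$\|Y_{k+2}[w]\|_2+t^\sigma\|Y_k[w]\|_\infty\le K,$$
then at that time
$$|\partial w|_{k-1}\lesssim K\bigl(t^{-1}p^{-1/2}+t^{-3/4-\sigma/2}\bigr).$$
\end{proposition}

\begin{proof}
We start with a weighted Sobolev inequality of the kind used in \cite{Si}. Let
$h=\Gamma^\alpha\partial w$ with $|\alpha|\le k+1$. By Lemma \ref{hessian},
$\|h\|_2+\|p\nabla_xh\|_2\lesssim K$, and so
$$r^2p\int_{S^2}|h(t,r\omega)|^2d\omega\le\int_r^{t-1}\!\!\int_{S^2}
\bigl(|h|^2+2(t-\rho)|h||\partial_\rho h|\bigr)\rho^2\,d\omega\,d\rho\lesssim K^2 .$$
Sobolev's lemma on $S^2$ costs two rotations and yields
\begin{equation}\label{rp}
|\partial w|_{k-1}\lesssim Kr^{-1}p^{-1/2}.
\end{equation}
This proves the claim for $r\ge t/2$. It also proves it for $r_1\le r\le t/2$, where
$r_1=\frac12t^{1/4+\sigma/2}$. For $r<r_1$, Lemma \ref{hessian} gives
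$|\partial^2w|_{k-1}\lesssim Kt^{-1-\sigma}$. Integrating radially inward from
$r=r_1$ thus adds $O(Kr_1t^{-1-\sigma})=O(Kt^{-3/4-\sigma/2})$.
\end{proof}

\section{Linear decay estimates for waveguides}\label{s3}

We use two standard facts about the connected base. One is Poincar\'e's
inequality $\|h-\bar h\|_{L^2(\Omega)}\lesssim\|\partial_yh\|_{L^2(\Omega)}$. The
other is the elliptic estimate
\begin{equation}\label{ell0}
\|h-\bar h\|_{H^i(\Omega)}\lesssim\|\Delta_\Omega h\|_{H^{i-2}(\Omega)}
\qquad\text{if } i\ge2\text{ and }\partial_\nu h|_\bdy=0 .
\end{equation}
As in \cite{MSS,MS}, the latter lets us recover the $y$ derivatives, which do not
preserve the boundary condition.

\begin{lemma}\label{ell}
If $\partial_\nu w|_\bdy=0$ and $k\ge1$, then
$$|\partial w|_k\lesssim\sum_{|\alpha|\le k}\|\partial\Gamma^\alpha w\|_{L^2(\Omega)}
+|\Box w|_{k-1}.$$
\end{lemma}

\begin{proof}
Let $U_0=\sum_{|\alpha|\le k}\|\partial_{t,x}\Gamma^\alpha w\|_{L^2(\Omega)}$ and,
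for $1\le i\le k+1$, let
$U_i=\sum_{|\alpha|\le k+1-i}\|\partial_y^i\Gamma^\alpha w\|_{L^2(\Omega)}$. Then
$|\partial w|_k\lesssim\sum U_i$, and $U_0+U_1$ is controlled by the first term on
the right. For $i\ge2$, \eqref{ell0} and
$\Delta_\Omega\Gamma^\alpha w=\Box_0\Gamma^\alpha w-\Gamma^\alpha\Box w$ give
$U_i\lesssim U_0+\dots+U_{i-2}+|\Box w|_{k-1}$. Induction on $i$ finishes the
proof.
\end{proof}

The next estimate trades three derivatives for a gain in decay.

\begin{proposition}\label{kg}
Let $k\ge4$, $\sigma\ge0$, $0\le\beta\le1/2$ and $\sigma+\beta<3/2$. Suppose that
$\bar w=0$, that $\partial_\nu w|_\bdy=0$, and that
\begin{equation}\label{kghyp}
|\Box w|_{k-2}+(tp)^{-1}|\partial w|_k\le Kt^{-1-\sigma}p^{-\beta},
\qquad t_0\le t\le T .
\end{equation}
Then $|\partial w|_{k-3}\lesssim Kt^{-\sigma-\beta}$ for $t_0\le t\le T$.
\end{proposition}

\begin{proof}
Let $S=t\partial_t+x\cdot\nabla_x$ and
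$\mathcal C=\sum_iL_i^2-\sum_{i<j}Z_{ij}^2$. The expression for $\Box_0$ in
hyperbolic polar coordinates is
$$(t^2-r^2)\Box_0=S^2+2S-\mathcal C .$$
Fix $(t,x)$ with $p>1$, and put $s=(t^2-r^2)^{1/2}$, so that $tp\le s^2\le2tp$. Let
$z=\Gamma^\alpha w$ with $|\alpha|\le k-2$, and set
$$h(\lambda,y)=\lambda^{3/2}z(\lambda t,\lambda x,y),\qquad
\lambda_0\le\lambda\le1,\qquad\lambda_0=\max(t_0/t,1/p).$$
Since $\lambda^2\partial_\lambda^2h=\lambda^{3/2}(S^2+2S+\frac34)z$, we have
$$s^{-2}\partial_\lambda^2h-\Delta_\Omega h=G:=
\lambda^{3/2}\Bigl[\Box z+(\lambda s)^{-2}\bigl(\mathcal C+\tfrac34\bigr)z\Bigr]
(\lambda t,\lambda x,y).$$
Poincar\'e's inequality gives $|w|_k\lesssim|\partial w|_k$. Hence, by
\eqref{kghyp},
$$\|G(\lambda)\|_{L^2(\Omega)}\lesssim
K\lambda^{1/2-\sigma-\beta}\,t^{-1-\sigma}p^{-\beta}.$$
Let $I(\lambda)^2=s^{-2}\|\partial_\lambda h\|_{L^2(\Omega)}^2
+\|\partial_yh\|_{L^2(\Omega)}^2$. Because $\partial_\nu h=0$ on $\bdy$, we have
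$(I^2)'\le2sI\|G\|_{L^2(\Omega)}$. The power of $\lambda$ above is integrable at $0$,
so
$$I(1)-I(\lambda_0)\lesssim Kt^{-1/2-\sigma}p^{1/2-\beta}\le Kt^{-\sigma-\beta}.$$
If $\lambda_0=1/p$, then $I(\lambda_0)=0$ by the support condition. Otherwise
$\lambda_0=t_0/t$ and $s\ge p\ge t/t_0$. In that case \eqref{kghyp} at time $t_0$
gives $I(\lambda_0)\lesssim K(s^{-1}\lambda_0^{1/2}+\lambda_0^{3/2})\lesssim Kt^{-3/2}$.

Using Poincar\'e's inequality again, we conclude that
$\|\Gamma^\alpha w\|_{H^1(\Omega)}\lesssim Kt^{-\sigma-\beta}$ for
$|\alpha|\le k-2$. The same bound then holds for
$\|\partial\Gamma^\alpha w\|_{L^2(\Omega)}$ when $|\alpha|\le k-3$, and Lemma
\ref{ell} completes the proof.
\end{proof}

\section{Energy estimates and pointwise bounds}\label{s4}

Like \cite{MSS,MS}, we rely on the standard local theory. We need it in the
following form: \emph{small admissible data have a unique solution for a short
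time, and a solution on $[t_0,T)$, $T<\infty$, continues uniquely past $T$ if
$\sup|\partial u|$ is less than a fixed small constant and
$\sum_{|\alpha|\le N}\|\partial^\alpha\partial u(t)\|_{L^2(\R^3\times\Omega)}$ is
bounded.} The usual iteration applies because, by \eqref{Neumann}, $\partial_\nu$
is proportional to the conormal derivative of
$\Box-\sum\gamma^{jk}(y,\partial w)\partial_j\partial_k$ whenever
$\partial_\nu w|_\bdy=0$. Each iterate therefore solves an ordinary linear Neumann
problem; see \cite{Ik} for the linear theory.

Let $u$ be a solution with admissible data of size $\e$, and put
$$v=u-\ub,\qquad X_k=|\partial u|_k,\qquad m=2d+30,\qquad n=m+6=N-24 .$$
Then $|\partial\ub|_k+|\partial v|_k\lesssim X_k$, and the boundary condition gives
$$\Box_0\ub=\bar Q,\qquad\Box v=Q-\bar Q .$$
Our bootstrap hypothesis is
\begin{equation}\label{boot}
X_m\le A\bigl(\mu\,t^{-1}p^{-1/5}+\e\,t^{-6/5}\bigr),\qquad t_0\le t\le T .
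\end{equation}
Here $0<\mu\le2\e$, $A\ge1$ and $A\e\le c_0$, where $c_0$ is small and depends only
on $\Omega$, $Q$ and $B$. In particular,
\begin{equation}\label{boot2}
X_m\le3c_0\,t^{-1}p^{-1/5}.
\end{equation}
\emph{The constants implicit in $\lesssim$ never depend on $A$, $\mu$, $\e$ or $T$.}

Apply at most $k-1$ of the operators $\Gamma$ and $\partial_y$ to $Q$, where
$k\le N$. The result is a sum of products of a bounded function with two or more
derivatives of $\partial u$, whose orders add up to at most $k$. All of these factors
but one have order at most $N/2=m-d$. They are $O(X_m)$, because
$H^d(\Omega)\subset L^\infty(\Omega)$. Therefore
\begin{equation}\label{prod}
|Q|_{k-1}\lesssim X_mX_k,\qquad1\le k\le N .
\end{equation}
In $\Gamma^\alpha Q-\sum\gamma^{jk}\partial_j\partial_k\Gamma^\alpha u$ with
$|\alpha|\le N$, the orders add up to at most $N+1$ and none exceeds $N$. As $N$ is
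even, the same reasoning gives
\begin{equation}\label{comm}
\Bigl\|\Gamma^\alpha Q-\sum\gamma^{jk}\partial_j\partial_k\Gamma^\alpha u
\Bigr\|_{L^2(\Omega)}\lesssim X_mX_N .
\end{equation}
At time $t_0$ we use the equation to eliminate the higher time derivatives. Then
\eqref{small}, the compact support and \eqref{sob} give
\begin{equation}\label{init}
\|X_N(t_0)\|_2+\|X_m(t_0)\|_\infty\lesssim\e .
\end{equation}

\begin{proposition}\label{energy}
There is a constant $C_0=C_0(\Omega,Q,B)$ such that \eqref{boot} implies
$$\|X_N(t)\|_2\lesssim M(t):=\e\,t^{C_0A\mu},\qquad t_0\le t\le T .$$
\end{proposition}

\begin{proof}
Summing over repeated indices, write
$\Box-\gamma^{jk}(y,\partial u)\partial_j\partial_k=h^{jk}\partial_j\partial_k$. For
$w=\Gamma^\alpha u$ with $|\alpha|\le N$,
$$\partial_j(2h^{jk}\partial_kw\,\partial_tw)-\partial_t(h^{jk}\partial_jw\,\partial_kw)
=2\partial_tw\,h^{jk}\partial_j\partial_kw+O(X_m|\partial w|^2).$$
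Integrate this over $\R^3\times\Omega$. On $\bdy$ we have
$\partial_\nu u=\partial_\nu w=0$. Thus \eqref{Neumann}, with $\xi=\partial u$ and
$\eta=\partial w$, shows that $\theta_jh^{jk}\partial_kw=0$, and there is no boundary
term. Let $e(t)$ be the sum over $|\alpha|\le N$ of
$$\int_{\R^3\times\Omega}\Bigl(h^{00}(\partial_tw)^2
-\sum_{j,k\ge1}h^{jk}\partial_jw\,\partial_kw\Bigr)dx\,dy .$$
By Lemma \ref{ell} and \eqref{prod},
$X_N\lesssim\sum_{|\alpha|\le N}\|\partial\Gamma^\alpha u\|_{L^2(\Omega)}+X_mX_N$.
For small $c_0$ the last term can be absorbed, and so $e\approx\|X_N\|_2^2$. Now
\eqref{comm} gives $e'\lesssim\|X_m\|_\infty\,e$. Since
\begin{equation}\label{intX}
\int_{t_0}^t\|X_m\|_\infty\,dt'\le A\mu\log t+5c_0,
\end{equation}
the result follows from \eqref{init} and Gronwall's inequality.
\end{proof}

We decrease $c_0$ so that $2C_0c_0\le1/40$. Then
\begin{equation}\label{M}
M(t)\le\e\,t^{1/40}.
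\end{equation}

\begin{proposition}\label{decay}
If \eqref{boot} holds, then for $t_0\le t\le T$
\begin{equation}\label{dec}
|\partial\ub|_n\lesssim Mt^{-1}p^{-1/4},\qquad
|\ub|_n\lesssim Mt^{-1}p,\qquad
|\partial v|_n\lesssim Mt^{-7/5}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{boot2} and \eqref{prod},
\begin{equation}\label{sources}
Y_k[\ub]\lesssim X_k,\qquad|\Box v|_{k-1}\lesssim t^{-1}p^{-1/5}X_k,
\qquad1\le k\le N .
\end{equation}
Suppose that $X_k\lesssim Mt^{-\sigma}$ on $[t_0,T]$, where $4\le k\le N-2$ and
$0\le\sigma\le1$. We apply Proposition \ref{wave} to $\ub$, using Proposition
\ref{energy}. We apply Proposition \ref{kg} to $v$ on $[t_0,t]$ with $\beta=1/5$ and
$K\approx M(t)$, which is allowed because $M$ is increasing. This gives
\begin{equation}\label{step}
|\partial\ub|_{k-3}\lesssim M\bigl(t^{-1}p^{-1/2}+t^{-3/4-\sigma/2}\bigr),\qquad
|\partial v|_{k-3}\lesssim Mt^{-\sigma-1/5}.
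\end{equation}
If $\sigma\le4/5$, it follows that $X_{k-3}\lesssim Mt^{-\sigma-1/5}$.

By \eqref{sob} we may start with $k=N-3$ and $\sigma=0$. Five steps give
$X_{N-18}\lesssim Mt^{-1}$. Then \eqref{step} with $\sigma=1$ gives
$$|\partial\ub|_{N-21}\lesssim Mt^{-1}p^{-1/4},\qquad
X_{N-21}\lesssim Mt^{-1}p^{-1/5}.$$
In view of \eqref{sources}, Proposition \ref{kg} now applies with $k=N-21$,
$\sigma=1$ and $\beta=2/5$. This proves the bound for $v$ in \eqref{dec}. The bound
for $|\ub|_n$ follows from that for $|\partial\ub|_n$ by integrating in $r$ from
$p=1$.
\end{proof}

It follows that $\ub$ nearly solves the averaged equation. Let
$$Q_0(w)=\sum_{j,k,l=0}^3\bar\gamma^{jk}_l\,\partial_lw\,\partial_j\partial_kw
+\sum_{j,k=0}^3\bar R^{jk}\,\partial_jw\,\partial_kw .$$

\begin{corr}
If \eqref{boot} holds, then
\begin{equation}\label{avg}
\Box_0\ub=Q_0(\ub)+\E,\qquad|\E|_{n-1}\lesssim Mt^{-7/5}X_n\lesssim M^2t^{-12/5}.
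\end{equation}
\end{corr}

\begin{proof}
Substitute $u=\ub+v$ into the quadratic part of $Q$. Since $\partial_y\ub=0$, the
terms without $v$ have average $Q_0(\ub)$. Arguing as for \eqref{prod}, and using
$n/2+d\le n$, we see that the other quadratic terms contribute
$O(|\partial v|_nX_n)$ to $|\E|_{n-1}$. The cubic remainder contributes $O(X_n^3)$.
Now use \eqref{dec} and \eqref{M}.
\end{proof}

We can now describe the continuity argument common to the next three sections.
Suppose that for some $T_1\le\infty$, hypothesis \eqref{boot} with $T\le T_1$ implies
\begin{equation}\label{goal}
|\partial\ub|_m\le C_1\mu\,t^{-1}p^{-1/5},\qquad t_0\le t\le T,
\end{equation}
where $C_1$ does not depend on $A$, provided that $\e$ is small depending on $A$. By
\eqref{dec} and \eqref{M}, we always have $|\partial v|_m\lesssim\e t^{-4/3}$. Hence,
if $A$ is fixed large enough, \eqref{boot} implies the same bound with $A/2$ in place
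of $A$. By \eqref{init}, that stronger bound holds at $t_0$. Proposition
\ref{energy} and the local theory then show that $u$ exists and satisfies
\eqref{boot} up to time $T_1$. In each case it therefore suffices to prove
\eqref{goal}.

\section{Almost global existence}\label{s5}

Here we prove Theorem \ref{thm1}. Take $\mu=\bar\e+\e^2$, and assume \eqref{boot}
with $A\mu\log T\le1$. Then $M\lesssim\e$, and \eqref{avg} gives
\begin{equation}\label{E5}
\|\,|\E|_{n-1}\|_2\lesssim\e^2t^{-7/5},\qquad|\E|_{n-1}\lesssim\e^2t^{-12/5}.
\end{equation}

We first show that the energy of $\ub$ is of size $\mu$ rather than $\e$. At time
$t_0$ we eliminate time derivatives using $\Box_0\ub=\bar Q$. By \eqref{prod} and
\eqref{init},
$$\|\,|\partial\ub|_{n-1}(t_0)\|_2\lesssim\bar\e+\|\,|Q|_{n-2}(t_0)\|_2\lesssim\mu .$$
Now repeat the proof of Proposition \ref{energy}, at order $n-1$, for the quasilinear
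equation \eqref{avg} on $\R^{1+3}$. There is no boundary, and the factors of low order
are bounded by $|\partial\ub|_m\lesssim X_m$. We obtain an energy
$\bar e\approx\|\,|\partial\ub|_{n-1}\|_2^2$ such that
$$\bar e'\lesssim\|X_m\|_\infty\,\bar e+\|\,|\E|_{n-1}\|_2\,\bar e^{1/2}.$$
By \eqref{intX} and \eqref{E5}, it follows that
$\|\,|\partial\ub|_{n-1}\|_2\lesssim\mu$ on $[t_0,T]$.

For $1\le k\le n-1$ we have
$|Q_0(\ub)|_{k-1}\lesssim X_m|\partial\ub|_k\lesssim t^{-1}|\partial\ub|_k$, and so
$$Y_k[\ub]\lesssim|\partial\ub|_k+t|\E|_{n-1}.$$
By \eqref{E5}, the last term is $O(\mu)$ in $L^2$ and $O(\mu t^{-1})$ pointwise. Hence
$\|Y_{n-1}[\ub]\|_2\lesssim\mu$, and $Y_{n-3}[\ub]\lesssim\mu$ by \eqref{sob}. We apply
Proposition \ref{wave} three times, with $K\approx\mu$ and
$(k,\sigma)=(n-3,0)$, $(n-4,3/4)$, $(n-5,1)$. This gives in turn
$$Y_{n-4}[\ub]\lesssim\mu t^{-3/4},\qquad Y_{n-5}[\ub]\lesssim\mu t^{-1},\qquad
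|\partial\ub|_{n-6}\lesssim\mu t^{-1}p^{-1/4}.$$
Since $n-6=m$, we have proved \eqref{goal} with $T_1=\exp(1/(A\mu))$. Undoing the time
translation, we get \eqref{life1} with $\kappa=1/(2A)$.\qed

\section{Global existence}\label{s6}

To prove Theorem \ref{thm2}, take $\mu=\e$ and assume \eqref{boot} with $T$ arbitrary.
Where $p\ge t^{1/2}$, \eqref{M} gives $M\le\e p^{1/20}$, and \eqref{goal} follows from
\eqref{dec}. We may thus assume that $p\le t^{1/2}$, which implies $r\ge t/2$.

In this region, \eqref{dec} and the identity
$\partial_i+\omega_i\partial_t=t^{-1}(L_i+p\,\omega_i\partial_t)$ give
\begin{equation}\label{good}
|\ub|_n\lesssim Mt^{-1/2},\qquad
|(\partial_j-\hat\omega_j\partial_t)\Gamma^\alpha\ub|\lesssim Mt^{-3/2}
\quad(0\le j\le3,\ |\alpha|\le n-1).
\end{equation}
The assumption $a\equiv b\equiv0$ says that $Q_0$ satisfies the classical null
condition. This condition is preserved on commuting with $\Gamma$
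\cite[Lemma 6.6.5]{H}. That is, $\Gamma^\alpha Q_0(\ub)$ is a sum of constant
coefficient forms
$$\sum c^{jk}_l\,\partial_lw_1\,\partial_j\partial_kw_2\qquad\text{and}\qquad
\sum c^{jk}\,\partial_jw_1\,\partial_kw_2$$
whose symbols vanish at every $\hat\omega$, where $w_i=\Gamma^{\alpha_i}\ub$ and
$|\alpha_1|+|\alpha_2|\le|\alpha|$. Use \eqref{good} to replace $\partial_jw_i$ by
$\hat\omega_j\partial_tw_i$ and $\partial_j\partial_kw_2$ by
$\hat\omega_j\hat\omega_k\partial_t^2w_2$. The leading terms cancel, and so
$$|Q_0(\ub)|_m\lesssim M^2t^{-5/2}.$$

Let $|\alpha|\le m$ and $W=(\partial_t-\partial_r)(r\Gamma^\alpha\ub)$. With
$\Delta_\omega=\sum_{i<j}Z_{ij}^2$, we have
$$(\partial_t+\partial_r)W=r\,\Gamma^\alpha\bigl(Q_0(\ub)+\E\bigr)
+r^{-1}\Delta_\omega\Gamma^\alpha\ub .$$
By \eqref{avg}, \eqref{good} and \eqref{M}, the right side is
$O(M^2t^{-7/5}+Mt^{-3/2})=O(\e t^{-4/3})$. We integrate at fixed $(p,\omega)$, starting
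from $t_1=\max(t_0,p^2)$. This segment stays in the region $p\le t^{1/2}$. At its initial
point, \eqref{dec} and \eqref{good} give
$|W|\lesssim M(t_1)p^{-1/4}\lesssim\e p^{-1/5}$. Therefore
$$|W|\lesssim\e p^{-1/5}+\e t_1^{-1/3}\lesssim\e p^{-1/5}.$$
Finally, by \eqref{good},
$$2r\,\partial_j\Gamma^\alpha\ub=\hat\omega_jW+O(Mt^{-1/2})=O(\e p^{-1/5}).$$
This proves \eqref{goal} with $T_1=\infty$. The decay estimates in the theorem follow
from \eqref{boot}, \eqref{dec} and \eqref{M}, since $\partial_yu=\partial_yv$.\qed

\section{The sharp lower bound for the lifespan}\label{s7}

This section is devoted to Theorem \ref{thm3}. Let $w_0$ solve $\Box_0w_0=0$ with data
$(f_0,g_0)$ at time $t_0$, and put $V_0(p,\omega)=\partial_pF(p-t_0,\omega)$. Then $V_0$
is smooth and is supported in $1\le p\le2B+1$. By \cite[Section 6.2]{H},
\begin{equation}\label{fried}
-\partial_r(rw_0)=V_0(p,\omega)+O(1/t)\qquad\text{as $t\to\infty$ with $p$ bounded.}
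\end{equation}
We recall how H\"ormander's asymptotic equation \cite{H87} is solved.

\begin{lemma}\label{asym}
The problem
\begin{equation}\label{V}
2\partial_\tau V=a(\omega)V\partial_pV+b(\omega)V^2,\qquad V|_{\tau=0}=V_0,
\end{equation}
has a smooth solution for $0\le\tau<\tau_*$, supported in $1\le p\le2B+1$.
\end{lemma}

\begin{proof}
Along the characteristic $dp/d\tau=-aV/2$ that starts at $p_0$,
$$V=\frac{V_0}{1-\tau bV_0/2},\qquad
\frac{\partial p}{\partial p_0}=\frac{1-\tau(a\partial_pV_0+bV_0)/2}{1-\tau bV_0/2},$$
where $V_0$ and $\partial_pV_0$ are evaluated at $(p_0,\omega)$. At a positive maximum
of $bV_0$ we have $\partial_pV_0=0$, so $bV_0\le2/\tau_*$ everywhere. Hence for
$\tau<\tau_*$ the numerator and the denominator of the second fraction are positive.
Thus $p_0\mapsto p$ is a diffeomorphism, and it is the identity outside $(1,2B+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
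Fix $0<\tau_1<\tau_*$. Take $\mu=\e$ and assume \eqref{boot} with $\e\log T\le\tau_1$.
Then $M\le\Lambda\e$, where $\Lambda=\exp(C_0A\tau_1)$. We must prove \eqref{goal} with a
constant that does not depend on $A$. Let $P=\max(2B+1,\Lambda^{20})$. If $p\ge P$, or if
$A\e\log t\le1$, then \eqref{goal} follows from \eqref{dec}. It remains to treat
\begin{equation}\label{late}
1\le p\le P,\qquad\exp(1/(A\e))\le t\le T .
\end{equation}

\emph{Step 1: the equation near the cone.}
We work in the strip $1\le p\le P$, $2P\le t\le T$, which contains \eqref{late} when $\e$
is small. We use $(t,p,\omega)$ as coordinates. The vector fields
$$D=t(\partial_t+\partial_r)=\sum_i\omega_iL_i+p\,\partial_t,\qquad
\partial_p=-\partial_r,\qquad Z_{ij}$$
commute with one another, apart from the rotations among themselves, and $D$ is
differentiation in $\log t$ at fixed $(p,\omega)$. If $\nabla_\omega$ is the gradient on
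the unit sphere, then
\begin{equation}\label{frame}
\partial_t=\partial_p+\frac1tD,\qquad
\nabla_x=-\omega\,\partial_p+\frac1r\nabla_\omega,\qquad
L=\omega\Bigl(\frac rtD-p\,\partial_p\Bigr)+\frac tr\nabla_\omega .
\end{equation}
We write $h=O_k(\phi)$ if $h$ and its derivatives of order at most $k$ with respect to
$D$, $\partial_p$ and $Z_{ij}$ are bounded by $C_A\phi$ in the strip. Here $C_A$ may
depend on $A$, $\tau_1$ and $V$, but not on $\e$ or $T$.

Let $\psi=\e^{-1}r\ub$. By \eqref{dec}, $\psi=O_n(1)$. By \eqref{frame},
\begin{equation}\label{expand}
\begin{split}
\partial_j\ub&=\e t^{-1}\hat\omega_j\psi_p+O_{n-1}(\e t^{-2}),\\
\partial_j\partial_k\ub&=\e t^{-1}\hat\omega_j\hat\omega_k\psi_{pp}+O_{n-2}(\e t^{-2}).
\end{split}
\end{equation}
We also have
$$\e^{-1}tr\,\Box_0\ub=2D\psi_p+t^{-1}(D^2-D)\psi-tr^{-2}\Delta_\omega\psi .$$
So \eqref{avg} becomes
\begin{equation}\label{psi}
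2D\psi_p=\e\bigl(a\psi_p\psi_{pp}+b\psi_p^2\bigr)+O_{n-2}(t^{-2/5}).
\end{equation}

\emph{Step 2: convergence to $V$.}
Let $\Phi=\psi_p-V(\e\log t,p,\omega)$. From \eqref{V} and \eqref{psi},
$$2D\Phi-\e aV\partial_p\Phi=\e\bigl(a\psi_{pp}+b\psi_p+bV\bigr)\Phi+O_0(t^{-2/5}).$$
The characteristics of the operator on the left stay in $1\le p\le P$, because $V$
vanishes at $p=1$ and at $p=P$. The coefficient of $\Phi$ on the right is $O_0(\e)$, and
$\e\log T\le\tau_1$. For any fixed $t_1\ge2P$, Gronwall's inequality therefore gives
$$\sup_{t_1\le t\le T}\ \sup_{p,\omega}|\Phi|\le
C_A\Bigl(\sup_{p,\omega}|\Phi(t_1)|+t_1^{-2/5}\Bigr),$$
where $C_A$ does not depend on $t_1$.

By interpolation, the data of $\e^{-1}\ub-w_0$ tend to zero in $H^3\times H^2$. By
\eqref{prod}, $\Box_0(\e^{-1}\ub-w_0)=\e^{-1}\bar Q$ tends to zero in $H^2(\R^3)$,
uniformly on $[t_0,t_1]$. Hence $\e^{-1}\ub\to w_0$ in $C^1$ at time $t_1$, and
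\eqref{fried} gives $\limsup_{\e\to0}\sup|\Phi(t_1)|\le C_A/t_1$. Since $t_1$ is
arbitrary, for each fixed $\tau>0$ we obtain
\begin{equation}\label{conv}
\Phi\to0\quad\text{as }\e\to0,\quad\text{uniformly for }1\le p\le P,\quad
e^{\tau/\e}\le t\le T .
\end{equation}
The convergence is also uniform in $T$.

\emph{Step 3: closing the bootstrap.}
We have $\Phi=O_{n-1}(1)$ and $n-1>m$. Interpolating on $[1,P]\times S^2$ at fixed $t$,
we see from \eqref{conv} that the derivatives of $\Phi$ in $(p,\omega)$ of order at most
$m$ tend to zero uniformly in \eqref{late}. By \eqref{psi}, so do those derivatives of
$\psi_p$ of order at most $m$ that contain a factor $D$.

By \eqref{frame}, $h\mapsto t\,\Gamma^\alpha(t^{-1}\hat\omega_jh)$ is a differential
operator of order at most $|\alpha|$ in $D$, $\partial_p$ and $Z_{ij}$. Its coefficients
are bounded in the strip in terms of $p$ and $\alpha$ alone. Since $V$ vanishes for
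$p\ge2B+1$, \eqref{expand} now gives
$$\e^{-1}t\,p^{1/5}|\partial\ub|_m\le
C\sup_{0\le\tau\le\tau_1}\|V(\tau)\|_{C^m(\R\times S^2)}+o(1)$$
in \eqref{late}. Here $C$ depends only on $B$ and $d$, and $o(1)\to0$ as $\e\to0$ with
$A$ fixed. This proves \eqref{goal} with $T_1=e^{\tau_1/\e}$. As $\tau_1<\tau_*$ was
arbitrary, \eqref{life2} follows.
\end{proof}

Since $\e^{-1}r\partial_t\ub=\psi_p+t^{-1}D\psi$ and $\e\log r-\e\log t\to0$, the limit
\eqref{conv} has the following consequence.

\begin{corr}\label{profile}
Under the hypotheses of Theorem \ref{thm3},
$$\e^{-1}r\,(\partial_t\ub)(r+p,r\omega)\Big|_{r=e^{\tau/\e}}\longrightarrow
V(\tau,p,\omega)\qquad\text{as }\e\to0,$$
uniformly for $1\le p\le2B+1$, $\omega\in S^2$ and $\tau$ in compact subsets of
$(0,\tau_*)$.
\end{corr}

\section{Upper bounds for the lifespan}\label{s8}

We finish with Theorem \ref{thm4}. Only the upper bounds remain to be proved. The
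hypothesis on $R$ and Jensen's inequality give
\begin{equation}\label{jensen}
\Box_0\ub\ge c\int_\Omega(\partial_tu)^2dy\ge c\,(\partial_t\ub)^2
\end{equation}
for as long as the solution exists. No smallness is needed here.

\begin{proof}[Proof of (i)]
We may assume that $\tau_*<\infty$. Here $a=0$ and $b\ge c$. Hence
$V=V_0/(1-\tau bV_0/2)$, and
\begin{equation}\label{Vblow}
\max_{p,\omega}V(\tau,p,\omega)\to+\infty\qquad\text{as }\tau\uparrow\tau_* .
\end{equation}
Suppose that $\e\log\T\ge\tau_2>\tau_*$ along a sequence $\e\to0$. We shall use a weak
limit to continue $V$ past $\tau_*$ as a solution of a Riccati inequality.

Let $\Sigma=[1,2B+1]\times S^2$. For $(p,\omega)\in\Sigma$ set
$$\Psi(\tau,p,\omega)=\e^{-1}r\,\ub(r+p,r\omega),\qquad r=e^{\tau/\e}.$$
For $\tau$ in any given compact subset of $(0,\tau_2)$, this is defined when $\e$ is
small. In the coordinates $(r,p,\omega)$, the operator $\partial_t^2-\partial_r^2$
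becomes $2\partial_r\partial_p-\partial_r^2$, and $r\partial_r=\e\partial_\tau$. So
\eqref{jensen} reads
\begin{equation}\label{ineq}
2\Psi_{\tau p}-\mathcal R_\e\Psi\ge c\,\Psi_p^2,\qquad
\mathcal R_\e=e^{-\tau/\e}\bigl(\e\partial_\tau^2-\partial_\tau+\e^{-1}\Delta_\omega\bigr).
\end{equation}
The formal adjoint $\mathcal R_\e^*$ is a second order operator in $(\tau,\omega)$. Its
coefficients tend to zero locally uniformly in $\tau>0$.

Let $\chi\in C_0^\infty((0,\tau_2))$. Multiply \eqref{ineq} by $\chi^4$ and integrate by
parts in $\tau$ and $\omega$. Since $|\mathcal R_\e^*\chi^4|\le C\chi^2$, we get
$$c\iint\chi^4\Psi_p^2\le C\iint\chi^2\bigl(|\Psi_p|+|\Psi|\bigr)
\le C'\Bigl(\iint\chi^4\Psi_p^2\Bigr)^{1/2},$$
where the integrals are over $(0,\tau_2)\times\Sigma$. The last step uses that $\Psi=0$
at $p=1$. Thus $\Psi_p$, and with it $\Psi$, is bounded in
$L^2_{\rm loc}((0,\tau_2);L^2(\Sigma))$ uniformly in $\e$.

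Let $\phi\ge0$ be smooth on $\Sigma$ with $\int_\Sigma\phi=1$. Along a subsequence, the
functions $\int_\Sigma\Psi_p\phi$ converge weakly in $L^2_{\rm loc}(0,\tau_2)$ to a
function $G(\tau)$. Also $\int_\Sigma\phi\,\mathcal R_\e\Psi\to0$ in the sense of
distributions. By \eqref{ineq}, Jensen's inequality and weak lower semicontinuity,
$$2G'\ge c\,G^2\qquad\text{in }\mathcal D'(0,\tau_2).$$
Convolve $G$ with a nonnegative mollifier supported in $[-\delta,\delta]$. By Jensen's
inequality again, the result $G_\delta$ is a smooth solution of the same inequality on
$(\delta,\tau_2-\delta)$. Hence $G_\delta(\tau)\le2/(c(\tau_2-\delta-\tau))$.

On $(0,\tau_*)$ we have $G=\int_\Sigma V\phi$ by Corollary \ref{profile}. Letting
$\delta\to0$, we find that
$$\int_\Sigma V(\tau)\,\phi\le\frac2{c(\tau_2-\tau_*)},\qquad0<\tau<\tau_* .$$
As $\phi$ is arbitrary, this contradicts \eqref{Vblow}.
\end{proof}

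\begin{proof}[Proof of (ii)]
We use the test function of Yordanov and Zhang \cite{YZ}, in the manner of Zhou and Han
\cite{ZH}. Let $\zeta=e^{-t}r^{-1}\sinh r$, so that
$\Delta_{\R^3}\zeta=\zeta=-\partial_t\zeta$. Put
$$H_\pm(t)=\int_{\R^3}\zeta\,(\partial_t\ub\pm\ub)\,dx,\qquad
J(t)=\int_{\R^3}\zeta\,\Box_0\ub\,dx\ge0 .$$
Integration by parts gives $H_+'=J$ and $H_-'+2H_-=J$. Since $H_\pm(t_0)=0$, both
$H_\pm$ are nonnegative, and so $2\int\zeta\,\partial_t\ub\,dx\ge H_+\ge0$. We also have
$\int_{r\le t}\zeta\,dx\lesssim t$. Hence \eqref{jensen} and the Cauchy--Schwarz
inequality give, for some $c_1>0$,
\begin{equation}\label{ricc}
H_+'\ge c_1t^{-1}H_+^2 .
\end{equation}

On $[t_0,t_0+1]$ the estimates of Sections \ref{s4} and \ref{s5} show that $Q=O(\e^2)$ in
$L^2(\R^3\times\Omega)$. So on this interval $\e^{-1}u$ converges in the energy norm to
the linear Neumann wave with the limiting data. The time derivative of that wave does not
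vanish identically. Indeed, otherwise the wave would be a harmonic function with Neumann
boundary condition and bounded support, and hence zero. By the first inequality in
\eqref{jensen}, there is then a $c_2>0$ such that, for small $\e$,
$$H_+(t_0+1)=\int_{t_0}^{t_0+1}J\,dt\ge c_2\e^2 .$$
Integrating \eqref{ricc}, we see that $c_1\log\bigl(t/(t_0+1)\bigr)\le(c_2\e^2)^{-1}$ for
as long as the solution exists. This is the required bound.
\end{proof}

\end{document}
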